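# Short proofs of strict comparison and domain limits for cooperative nonlocal dispersal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that the spectral bound of a cooperative nonlocal dispersal operator is strictly monotone in the coefficients and in the domain whenever one of the two operators compared has a principal eigenvalue. They also found its small- and large-domain limits. We give short, self-contained proofs of both theorems. All cases of strict comparison follow from one inequality between powers of two positive operators. The lower bound for large domains follows from one test function, a truncated paraboloid times a Perron vector. We use no existence theorem for principal eigenfunctions and no variational characterization of the spectral bound.

## 1. Introduction

### 1.1. Setting and statements

Fix $n,m\ge1$ and $D=\operatorname{diag}(d_1,\dots,d_m)$ with all $d_i>0$. As in [1], we assume the following.

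**(J)** Each kernel $J_i:\mathbb R^{2n}\to[0,\infty)$ is continuous and bounded, with $J_i(x,x)>0$ and $\int_{\mathbb R^n}J_i(y,x)\,dy=1$ for all $x$.

**(A)** The $m\times m$ matrix $A(x)=(a_{ij}(x))$ is bounded and continuous on $\mathbb R^n$. It is cooperative, meaning that $a_{ij}\ge0$ for $i\ne j$.

Irreducibility is stated where it is needed. Matrix inequalities are entrywise. A *domain* is a nonempty bounded connected open set.

For a nonempty bounded open set $\Omega\subset\mathbb R^n$, define $L_{A,\Omega}$ on $C(\overline\Omega)^m$ by
$$
(L_{A,\Omega}f)_i(x)=d_i\int_\Omega J_i(x,y)f_i(y)\,dy+\sum_{j=1}^m a_{ij}(x)f_j(x). \tag{1}
$$
For an operator or matrix $L$, let $s(L)=\sup\{\operatorname{Re}z:z\in\sigma(L)\}$. A *principal eigenvalue* of $L_{A,\Omega}$ is a real eigenvalue with an eigenfunction whose components are all strictly positive on $\overline\Omega$.

**Theorem A (strict comparison).** *Let $\Omega$ be a domain containing a point at which $A$ is irreducible. Let $\omega\subset\Omega$ be nonempty and open, and let $B$ satisfy (A), with $B\le A$ on $\omega$. Suppose that*
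$$
B\not\equiv A\ \text{ on }\omega\qquad\text{or}\qquad|\Omega\setminus\omega|>0. \tag{2}
$$
*If at least one of $s(L_{B,\omega})$ and $s(L_{A,\Omega})$ is a principal eigenvalue of its operator, then*
$$
s(L_{B,\omega})<s(L_{A,\Omega}).
$$

The case $\omega=\Omega$ gives [1, Theorem 1.1(i)]. The case $B=A$ gives [1, Theorem 1.1(ii)]. The next statement is [1, Theorem 1.2].

**Theorem B (domain limits).**

*(i) If $A(x_0)$ is irreducible, then $s(L_{A,B_\sigma(x_0)})\to s(A(x_0))$ as $\sigma\searrow0$.*

*(ii) Suppose that $J_i(x,y)=K_i(y-x)$ with each $K_i$ even. Let $A^\infty$ be a constant cooperative irreducible matrix with $A\le A^\infty$ on $\mathbb R^n$. Suppose there are cubes $H_k=z_k+[0,l_k]^n$ such that*
$$
l_k\to\infty,\qquad \max_{i,j}\sup_{x\in H_k}|a_{ij}(x)-a_{ij}^\infty|\to0 .
$$
*Then $s(L_{A,B_l(0)})\to s(A^\infty+D)$ as $l\to\infty$.*

### 1.2. Previous results

For scalar operators, García-Melián and Rossi [3] proved strict domain monotonicity and small- and large-domain asymptotics. Berestycki, Coville and Vo [4] studied the domain dependence of generalized principal eigenvalues. Wu, Fang, Li and Ni [5] found the large-interval limit for one-dimensional time-periodic systems with advection and spatially homogeneous coefficients.

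For the systems considered here, the results are due to Wang and Zhang [1], whose proofs are the only ones I know. Those proofs rest on three results from [2]:

- the Collatz–Wielandt formulas, obtained by approximating the operator by operators that have principal eigenfunctions;
- the criterion that a principal eigenvalue exists if and only if $s(L_{A,\Omega})>\max_{\overline\Omega}s(A(x))$;
- a strong maximum principle.

Each of the two comparisons is then split into three cases. When only the smaller operator has an eigenfunction, an intermediate matrix or domain is constructed to obtain a second one. The large-domain lower bound uses the inf–sup formula, so it requires an estimate for every positive test function. That estimate comes from averaging over cubes and from a convexity inequality weighted by the left and right Perron vectors of auxiliary matrices.

There are also abstract comparison theorems for positive operators; see [6, 7, 8]. Marek's theorem [6, Theorem 4.3] assumes positive eigenfunctionals for both adjoints. The theorem of Hadwin, Kitover and Orhon [7] assumes that one of the two spectral radii is a pole of the resolvent. Neither hypothesis is given in Theorem A.

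### 1.3. What is new

The contribution is a simpler proof of both theorems.

1. All six cases of the strict comparison follow from inequality (6) below, applied to the one eigenfunction that is given. No second eigenfunction, intermediate matrix or intermediate domain is needed.
2. The large-domain lower bound follows from one explicit subsolution, which works in every dimension and for all $m$ kernels at once.
3. The existence criterion and the approximation theory are not needed at all. Of the Collatz–Wielandt formulas we use only the trivial inequalities in Lemma 1. The elementary Lemma 3 replaces the strong maximum principle.

The outside facts used are Gelfand's formula, elementary properties of the resolvent, and the Perron–Frobenius theorem for matrices. We use the last in this form: a cooperative irreducible matrix $M$ has a strictly positive eigenvector with eigenvalue $s(M)$.

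The proofs also give slightly more than [1]. In Theorem A, the matrix $B$ may be reducible everywhere, $\omega$ may be disconnected, and the boundaries may have positive measure. Theorem B(ii) extends to non-even kernels of mean zero, as shown in the final remark.

Two ideas are borrowed. Applying a power of an irreducible operator to make an inequality strict is a classical device of Perron–Frobenius theory; see Wielandt [9]. Lemma 4 is an $n$-dimensional counterpart of the one-dimensional inequality for the tent function $l-|x|$ used by Du and Ni [10, Lemma 6.3].

## 2. Two standard facts

We include the proofs for completeness.

Let $E(\Omega)=L^\infty(\Omega;\mathbb R^m)$, with norm $\|f\|=\max_i\|f_i\|_\infty$. We use this space because it allows extension by zero. Inequalities in it are componentwise and hold almost everywhere. Put $\mathbf 1=(1,\dots,1)^{\mathsf T}$. We write $f>0$ if $f\ge0$ and $f\neq0$, and $f\gg0$ if $f\ge\eta\mathbf 1$ for some constant $\eta>0$.

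A bounded operator $P$ on $E(\Omega)$ is *positive* if $f\ge0$ implies $Pf\ge0$. In that case $\|P\|=\|P\mathbf 1\|$, so its spectral radius is
$$
r(P)=\lim_{k\to\infty}\|P^k\|^{1/k}=\lim_{k\to\infty}\|P^k\mathbf 1\|^{1/k}.
$$
Note that $r(P^k)=r(P)^k$.

**Lemma 1.** *Let $P$ be positive and $\alpha\in\mathbb R$.*

*(a) If $u>0$ and $Pu\ge\alpha u$, then $r(P)\ge\alpha$.*

*(b) If $u\gg0$ and $Pu\le\alpha u$, then $r(P)\le\alpha$.*

*Proof.* In (a) we may assume $\alpha\ge0$. Then $P^ku\ge\alpha^ku$, so $\|P^k\|\ge\alpha^k$. In (b) necessarily $\alpha\ge0$, and $u\ge\eta\mathbf 1$ gives $0\le\eta P^k\mathbf 1\le P^ku\le\alpha^ku$. Take norms and $k$-th roots. ∎

Fix $c$ such that $A(x)+cI\ge I$ for all $x$. Formula (1) defines a positive operator $T=L_{A,\Omega}+c$ on $E(\Omega)$, and $T\mathbf 1\ge\mathbf 1$. The notation $s(L_{A,\Omega})$ always refers to the operator on continuous functions.

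**Lemma 2.** *For every nonempty bounded open set $\Omega$, we have $s(L_{A,\Omega})+c=r(T)$.*

*Proof* (compare [11, Proposition V.4.1]). Let $T_0=L_{A,\Omega}+c$ on $C(\overline\Omega;\mathbb C^m)$. Its coefficients are nonnegative, so $|T_0^kf|\le T_0^k|f|$ componentwise. Hence $\|T_0^k\|=\|T^k\mathbf 1\|$, and $T_0$ has spectral radius $r=r(T)$.

For $|z|>r$, the same inequality and the Neumann series give
$$
\|(z-T_0)^{-1}\|\le\|(|z|-T_0)^{-1}\|.
$$
The left side tends to infinity as $z$ tends to a point of $\sigma(T_0)$ of modulus $r$. Therefore $r\in\sigma(T_0)$, and $s(T_0)=r$. ∎

For $L=L_{A,\Omega}$ and $u\in E(\Omega)$, the two lemmas give
$$
u>0,\ \ Lu\ge\lambda u\ \Longrightarrow\ s(L)\ge\lambda;
\qquad
u\gg0,\ \ Lu\le\lambda u\ \Longrightarrow\ s(L)\le\lambda. \tag{3}
$$
In particular, a principal eigenvalue always equals the spectral bound.

## 3. Strict comparison

**Lemma 3.** *Let $\Omega$ be a domain, and let $A(x_*)$ be irreducible for some $x_*\in\Omega$. If $f>0$, then $T^kf\gg0$ for all large $k$.*

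*Proof.* By (J) and the compactness of $\overline\Omega$, there are $\delta,\kappa>0$ such that $d_iJ_i(x,y)\ge\kappa$ for all $i$ and all $x,y\in\overline\Omega$ with $|x-y|\le2\delta$. Write $\Omega$ as a union of nonempty open sets $U_1,\dots,U_N$ of diameter at most $\delta$. If $g\ge0$ and $U_p\cap U_q\ne\emptyset$, where $p=q$ is allowed, then
$$
(Tg)_i\ge\kappa\int_{U_p}g_i\quad\text{on }U_q .
$$
Since $\Omega$ is connected, any two of these sets are joined by a chain of overlapping ones. Thus
$$
g\ge0,\ \ g_i\ne0\quad\Longrightarrow\quad \operatorname*{ess\,inf}_\Omega\,(T^kg)_i>0\ \text{ for all }k\ge N. \tag{4}
$$

Let $\mathcal I$ be the nonempty set of indices $j$ such that $(T^kf)_j\ne0$ for some $k\ge0$. Suppose that $j\in\mathcal I$, $i\ne j$ and $a_{ij}(x_*)>0$. By (4), for large $k$ the function $(T^{k+1}f)_i\ge a_{ij}\,(T^kf)_j$ is positive near $x_*$, so $i\in\mathcal I$. By irreducibility, $\mathcal I$ contains every index. Now (4) gives the conclusion. ∎

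**Proof of Theorem A.** Take $c$ large enough for both $A$ and $B$. On $E(\Omega)$, let $T=L_{A,\Omega}+c$ and
$$
Sf=\begin{cases}(L_{B,\omega}+c)(f|_\omega)&\text{on }\omega,\\ 0&\text{on }\Omega\setminus\omega.\end{cases}
$$
For $k\ge1$, the function $S^k\mathbf 1$ is the extension by zero of $(L_{B,\omega}+c)^k\mathbf 1$. By Lemma 2, it therefore suffices to prove $r(S)<r(T)$.

Both $S$ and $T-S$ are positive, and hence so is $T^k-S^k$ for every $k$. Moreover, $(T-S)\mathbf 1\ge(A-B)\mathbf 1$ on $\omega$, and $(T-S)\mathbf 1\ge\mathbf 1$ on $\Omega\setminus\omega$. So (2) gives $(T-S)\mathbf 1>0$, and consequently
$$
(T-S)f>0\quad\text{whenever }f\gg0. \tag{5}
$$

Let $u>0$ be the given principal eigenfunction, extended by zero if necessary. Then
$$
\text{either}\quad Tu=r(T)u\ \text{ and }\ u\gg0,\qquad\text{or}\quad Su=r(S)u .
$$
We claim that $(T-S)u>0$. Otherwise $Tu=Su$, so in either case $u$ is an eigenvector of $T$. Lemma 3 then forces $u\gg0$, which contradicts (5).

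Apply Lemma 3 to $(T-S)u$. Since $u$ is bounded, there are $k$ and $\varepsilon>0$ with $T^k(T-S)u\ge\varepsilon u$. Therefore
$$
T^{k+1}u-S^{k+1}u=T^k(T-S)u+(T^k-S^k)Su\ \ge\ \varepsilon u. \tag{6}
$$
In the first case, (6) reads $S^{k+1}u\le(r(T)^{k+1}-\varepsilon)u$, and Lemma 1(b) applies. In the second, it reads $T^{k+1}u\ge(r(S)^{k+1}+\varepsilon)u$, and Lemma 1(a) applies. In both cases
$$
r(T)^{k+1}\ge r(S)^{k+1}+\varepsilon ,
$$
so $r(S)<r(T)$. ∎

## 4. Domain limits

This section is independent of Section 3.

**Lemma 4.** *Let $K\ge0$ be continuous and even on $\mathbb R^n$, with $K(0)>0$ and $\int K=1$. Put $\varphi_R(x)=(R^2-|x|^2)_+$. For each $\varepsilon\in(0,1)$ and all sufficiently large $R$,*
$$
\int_{\mathbb R^n}K(y-x)\varphi_R(y)\,dy\ge(1-\varepsilon)\varphi_R(x)\qquad\text{for all }x\in\mathbb R^n .
$$

*Proof.* Denote the left side by $F(x)$. We may assume $|x|<R$.

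Choose $\rho$ with $\int_{|z|<\rho}K\ge1-\varepsilon/2$. Integrate the inequality
$$
\varphi_R(x+z)\ge\varphi_R(x)-2x\cdot z-|z|^2 \tag{7}
$$
against $K(z)$ over $|z|<\rho$. The linear term cancels because $K$ is even, so
$$
F(x)\ge(1-\varepsilon/2)\varphi_R(x)-\rho^2. \tag{8}
$$
This proves the claim at points where $\varphi_R(x)\ge2\rho^2/\varepsilon$.

For the other points, choose $\delta,\kappa>0$ with $K\ge\kappa$ on $B_{3\delta}(0)$, and let $R>2\delta$. Every $y$ in the ball of radius $\delta$ about $(1-2\delta/R)x$ satisfies $|y-x|<3\delta$ and $|y|<R-\delta$. For such $y$ we have $\varphi_R(y)=(R-|y|)(R+|y|)\ge\delta R$. Hence
$$
F(x)\ge\kappa\,\delta\,|B_\delta(0)|\,R .
$$
For large $R$, independently of $x$, this exceeds $2\rho^2/\varepsilon$. So $F(x)\ge\varphi_R(x)$ at the remaining points. ∎

**Proof of Theorem B.** (i) Let $\lambda=s(A(x_0))$, and choose $v\gg0$ in $\mathbb R^m$ with $A(x_0)v=\lambda v$. Regard $v$ as a constant function. Since the kernels are bounded,
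$$
(L_{A,B_\sigma(x_0)}v)(x)-\lambda v=(A(x)-A(x_0))v+O(\sigma^n).
$$
The right side tends to zero uniformly on $B_\sigma(x_0)$. Thus, given $\varepsilon>0$, for all small $\sigma$ we have
$$
(\lambda-\varepsilon)v\le L_{A,B_\sigma(x_0)}v\le(\lambda+\varepsilon)v .
$$
Now apply (3).

(ii) Let $\lambda=s(A^\infty+D)$, and choose $v\gg0$ with $(A^\infty+D)v=\lambda v$. Since $\int K_i=1$ and $A\le A^\infty$, we have $L_{A,B_l(0)}v\le Dv+A^\infty v=\lambda v$. By (3),
$$
s(L_{A,B_l(0)})\le\lambda\qquad\text{for all }l>0. \tag{9}
$$

For the lower bound, fix $\varepsilon\in(0,1)$. Choose $R$ such that Lemma 4 holds for all of $K_1,\dots,K_m$. Then choose $k$ such that $l_k\ge2R$ and $A(x)v\ge A^\infty v-\varepsilon v$ on $H_k$. Let $p$ be the centre of $H_k$, and set
$$
u(x)=\varphi_R(x-p)\,v .
$$
This function vanishes outside $H_k$. Whenever $B_l(0)\supset H_k$, we therefore have $u>0$ and, on all of $B_l(0)$,
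$$
L_{A,B_l(0)}u\ \ge\ (1-\varepsilon)Du+A^\infty u-\varepsilon u\ \ge\ \bigl(\lambda-\varepsilon(1+\max_i d_i)\bigr)u .
$$
By (3), $s(L_{A,B_l(0)})\ge\lambda-\varepsilon(1+\max_id_i)$ for all large $l$. Since $\varepsilon$ is arbitrary, this and (9) complete the proof. ∎

## 5. Two consequences

The critical-size result [1, Corollary 1.1] follows at once.

**Corollary.** *Suppose that $A(0)$ is irreducible and that $0$ is a principal eigenvalue of $L_{A,B_{l_*}(0)}$. Then $s(L_{A,B_l(0)})$ is negative for $0<l<l_*$ and positive for $l>l_*$. Under the hypotheses of Theorem B(ii), also $s(A^\infty+D)>0$.*

*Proof.* Apply Theorem A, with $B=A$, to the balls of radii $l$ and $l_*$. The last assertion follows from (9) with $l=2l_*$. ∎

**Remark (kernels of mean zero).** Theorem B(ii) remains true if each $K_i$ either is even or satisfies $\int|z|K_i(z)\,dz<\infty$ and $\int zK_i(z)\,dz=0$.

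Indeed, evenness was used only to derive (8). Let $K$ be a kernel of the second kind, and take $\delta,\kappa$ as in Lemma 4. Put
$$
b_\rho=\int_{|z|<\rho}zK(z)\,dz,\qquad
\gamma=\frac1n\int_{|z|<\delta}|z|^2\,dz,\qquad
h_\rho(z)=\frac{\delta|b_\rho|+b_\rho\cdot z}{\gamma}\,\chi_{\{|z|<\delta\}} .
$$
Then $h_\rho\ge0$ and $\int zh_\rho(z)\,dz=b_\rho$. As $\rho\to\infty$ we have $b_\rho\to0$, so $h_\rho\to0$ uniformly. For large $\rho$, the function $\widetilde K=K\chi_{\{|z|<\rho\}}-h_\rho$ therefore vanishes for $|z|\ge\rho$ and satisfies
$$
0\le\widetilde K\le K,\qquad \int z\widetilde K(z)\,dz=0,\qquad \int\widetilde K\ge1-\varepsilon/2 .
$$
Integrating (7) against $\widetilde K$ gives (8), and the rest of the proof is unchanged.
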